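\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\fock}{\mathbb H_X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fG}{\mathfrak G}
\newcommand{\jj}{\mathfrak J}
\newcommand{\vac}{|0\rangle}
\newcommand{\End}{{\rm End}}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title[Hilbert schemes and the sine addition formula]
{Hilbert schemes, $\W$ algebras and the sine addition formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

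\begin{abstract}
We give a short proof of the theorem of Li, Qin and Wang which
determines the commutators in the $\W$ algebra acting on the cohomology
of the Hilbert schemes of points on an arbitrary smooth projective
surface. The Jacobi identity and the addition formula for the sine
reduce all the relations to a single vacuum expectation value. The proof
needs no operator product expansions, no computer algebra and no separate
treatment of small conformal weights. The formula of Li, Qin and Wang
for the Chern character operators of classes annihilated by the
canonical class follows as a consequence.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X^{[n]}$ be the Hilbert scheme of $n$ points on a smooth projective
surface $X$. By the work of Nakajima \cite{Nak} and Grojnowski
\cite{Gro}, the space $\fock=\bigoplus_{n\ge0}H^*(X^{[n]})$ is the Fock
space of a Heisenberg algebra modeled on $H^*(X)$. Lehn \cite{Leh}
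related cup products on $X^{[n]}$ to Virasoro operators, which are
quadratic in the Heisenberg generators. Li, Qin and Wang \cite{LQW2}
then introduced operators $\jj^p_m(\alpha)$ of every conformal weight.
Their main theorem \cite[Theorem~5.5]{LQW2} says that these operators
and the identity span a Lie superalgebra $\W_X$, and it gives all the
structure constants. They also showed \cite[Theorem~4.6]{LQW2} that
the zero-modes are multiples of the Chern character operators when the
canonical class $K$ annihilates $\alpha$.

The proof of the commutation relations in \cite{LQW2} is a long
computation. Three operator product expansions are evaluated by a
modified Wick formula and rewritten in terms of four fields. Two of the
resulting coefficients are found with the help of Maple, and one of them
involves a polynomial $\Omega^{p,q}_{m,n}$ with eighteen terms. The
intermediate formulas have poles at small conformal weights, which
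therefore require a further verification. The formula for the Chern
character operators rests on a second, independent computation with
generalized partitions.

The goal of this paper is to prove both results without these
computations. For the commutation relations, the only facts about
Hilbert schemes that we use are the Heisenberg relations and the
irreducibility of $\fock$. No result of \cite{LQW2} is assumed.

Here is the idea. After a change of normalization, the operators
$\jj^p_m(\alpha)$ are the coefficients of a series $\E_m(z;\alpha)$
whose commutator with a Heisenberg generator is again such a series,
multiplied by a sine. Consider the differences between the two sides of
the relations to be proved. By the Jacobi identity and the addition
formula for the sine, their span is stable under commutators with the
Heisenberg algebra. Since $\fock$ is irreducible, the differences vanish
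as soon as their vacuum expectation values do. This last check comes
down to the sum $\sum_{i=1}^{m-1}i(m-i)=(m^3-m)/6$. The polynomial
$\Omega^{p,q}_{m,n}$ appears only when the normalization is undone, and
it is encoded by the product of a linear form and a quadratic form.

Two ingredients come from earlier work. First, for a single free boson
the series $\E_m$ and their bracket are classical. The bracket is that
of the sine algebra of Fairlie, Fletcher and Zachos \cite{FFZ}, whose
vertex operator representation is given in \cite{GL}. Lascoux and Thibon
\cite{LT} applied these vertex operators to the symmetric groups, and our
notation is modeled on that of Okounkov and Pandharipande \cite{OP}. The
classical formula suggested our normalization, but we use neither it nor
its usual proofs by fermions or by products of vertex operators.
Second, testing an operator identity against the Heisenberg generators
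and the vacuum is familiar from the oscillator construction of the
Virasoro algebra. On Hilbert schemes it is applied to cup product
operators in \cite{Leh, LQW2, QW}. Our contribution is to observe that in
this normalization the test handles all the relations of $\W_X$ at once.

Several later papers go in other directions. Qin and Wang \cite{QW}
carried the theory over to symmetric products, and Maulik and Negu\c{t}
\cite{MN} lifted the relations to Chow groups when $K=0$. Related $\W$
algebras are attached to Frobenius algebras by Reeks and Savage
\cite{RS}, and to surfaces by Mellit, Minets, Schiffmann and Vasserot
\cite{MMSV} in their work on cohomological Hall algebras. The terms of
the Chern character operators which involve $K$ were recently determined
by Li and Shi \cite{LS} and by Mozgovoy \cite{Moz}. Those terms do not
enter the relations of $\W_X$, and we do not consider them.

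The paper is arranged as follows. Sect.~\ref{sect_basics} fixes notation
and states the results we quote. In Sect.~\ref{sect_action} we formulate
the main theorem, and in Sect.~\ref{sect_chern} we deduce from it the
formula for the Chern character operators. The main theorem is proved in
Sect.~\ref{sect_proof}, which is independent of Sect.~\ref{sect_chern}.

\section{\bf Basics on Hilbert schemes and Heisenberg operators}
\label{sect_basics}

Throughout, $X$ is a smooth projective complex surface, $K$ is its
canonical class and $e\in H^4(X)$ is its Euler class. Thus $e^2=0$.
Cohomology has rational coefficients, and $|\alpha|$ is the degree of a
homogeneous class $\alpha$. All brackets are supercommutators for the
parity of the cohomological degree. The vacuum is
$\vac=1\in H^*(X^{[0]})=\Q$.

For $n\in\Z$ and $\alpha\in H^*(X)$, let $\fa_n(\alpha)\in\End(\fock)$ be
the Nakajima operator, with the sign conventions of \cite{LQW2}. It is
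linear in $\alpha$, has the parity of $\alpha$, and maps $H^*(X^{[r]})$
to $H^*(X^{[r-n]})$. Also $\fa_0(\alpha)=0$. We call $\fa_n(\alpha)$ a
creation operator if $n<0$ and an annihilation operator if $n>0$.

\begin{theorem}[\cite{Nak, Gro}] \label{th_heis}
The space $\fock$ is irreducible under the operators $\fa_n(\alpha)$, and
\[
[\fa_m(\alpha),\fa_n(\beta)]
=-m\,\delta_{m,-n}\int_X\alpha\beta\cdot\Id.
\]
\end{theorem}

In particular, the creation operators generate $\fock$ from $\vac$.

\begin{definition}
(i) A {\em generalized partition} is a finite, possibly empty, sequence
$\lambda=(\lambda_1\le\dots\le\lambda_\ell)$ of nonzero integers. With
$m_i$ the multiplicity of $i$ in $\lambda$, put
\[
\ell(\lambda)=\ell,\qquad |\lambda|=\sum_j\lambda_j,\qquad
s(\lambda)=\sum_j\lambda_j^2,\qquad \lambda^!=\prod_i m_i!.
\]

(ii) Let $\tau_\ell:X\to X^\ell$ be the diagonal map. If
$\tau_{\ell*}\alpha=\sum\alpha_1\otimes\dots\otimes\alpha_\ell$ is a
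K\"unneth decomposition, put
\[
\fa_\lambda(\tau_*\alpha)
=\sum\fa_{\lambda_1}(\alpha_1)\cdots\fa_{\lambda_\ell}(\alpha_\ell).
\]
Here $X^0$ is a point, so that
$\fa_\emptyset(\tau_*\alpha)=\int_X\alpha\cdot\Id$.
\end{definition}

The operator $\fa_\lambda(\tau_*\alpha)$ kills $H^*(X^{[r]})$ unless the
positive parts of $\lambda$ add up to at most $r$. So a sum over all
$\lambda$ with a given value of $|\lambda|$ is finite on each vector, and
its commutator with any operator may be computed term by term.

The rest of this section is needed only in Sect.~\ref{sect_chern}. Let
$\mathcal Z_n\subset X^{[n]}\times X$ be the universal subscheme and let
$p_1,p_2$ be the two projections. For homogeneous $\alpha$, the {\em Chern
character operator} $\fG_k(\alpha)$ acts on $H^*(X^{[n]})$ as the cup
product with the component of degree $|\alpha|+2k$ of
\[
p_{1*}\big({\rm ch}(\mathcal O_{\mathcal Z_n})\cdot
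p_2^*({\rm td}(X)\,\alpha)\big).
\]
It kills $\vac$, and it is extended linearly in $\alpha$. Put
$\fd=\fG_1(1_X)$. For $\ff\in\End(\fock)$, write $\ff'=[\fd,\ff]$ and
$\ff^{(k)}=({\rm ad}\,\fd)^k\ff$. Finally, let
\[
\mathfrak L_n(\alpha)=-\sum_{\ell(\lambda)=2,\,|\lambda|=n}
\frac1{\lambda^!}\fa_\lambda(\tau_*\alpha).
\]

\begin{theorem} \label{th_lehn}
For $n\in\Z$, $k\ge0$ and $\alpha,\beta\in H^*(X)$, we have
\begin{enumerate}
\item[{\rm (i)}] $\fa_n'(\alpha)=n\,\mathfrak L_n(\alpha)
-\frac{n(|n|-1)}2\,\fa_n(K\alpha)$;
\item[{\rm (ii)}] $[\fG_k(\alpha),\fa_{-1}(\beta)]
=\frac1{k!}\,\fa_{-1}^{(k)}(\alpha\beta)$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem~3.10]{Leh}. Part (ii) is
\cite[Theorem~4.2]{Leh}, as extended to all classes in
\cite[Lemma~5.8]{LQW1}.

\section{\bf Action of the $\W$ algebra on $\fock$}
\label{sect_action}

The following operators are those of \cite[Definition~5.1]{LQW2}.

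\begin{definition} \label{def_J}
For $p\ge0$, $m\in\Z$ and $\alpha\in H^*(X)$, let $\jj^p_m(\alpha)$ be
\[
p!\Bigg(-\sum_{\substack{\ell(\lambda)=p+1\\|\lambda|=m}}
\frac1{\lambda^!}\fa_\lambda(\tau_*\alpha)
+\sum_{\substack{\ell(\lambda)=p-1\\|\lambda|=m}}
\frac{s(\lambda)+m^2-2}{24\lambda^!}\fa_\lambda(\tau_*(e\alpha))\Bigg),
\]
where the sums run over nonempty $\lambda$. Put $\jj^p_m(\alpha)=0$ for
$p<0$. The span of $\Id$ and all the $\jj^p_m(\alpha)$ is denoted by
$\W_X$.
\end{definition}

Thus $\jj^0_m=-\fa_m$ and $\jj^1_m=\mathfrak L_m$, as in \cite{LQW2}.
Write $(p)_i=p(p-1)\cdots(p-i+1)$, and set
\begin{equation} \label{eq_Omega}
\begin{split}
\Omega^{p,q}_{m,n}={}&mn^2\,(p)_3+n(n^2+3mn-1)\,(p)_2\,q\\
&-m(m^2+3mn-1)\,p\,(q)_2-m^2n\,(q)_3.
\end{split}
\end{equation}
Multiplying out the four summands gives the $3+6+6+3$ monomials by which
this integer is defined in \cite[Sect.~5]{LQW2}. We can now state the
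main theorem.

\begin{theorem}[Li--Qin--Wang] \label{th_main}
Let $X$ be any smooth projective surface. For all $p,q\ge0$, $m,n\in\Z$
and $\alpha,\beta\in H^*(X)$, we have
\begin{align*}
[\jj^p_m(\alpha),\jj^q_n(\beta)]
={}&(qm-pn)\,\jj^{p+q-1}_{m+n}(\alpha\beta)
-\frac{\Omega^{p,q}_{m,n}}{12}\,\jj^{p+q-3}_{m+n}(e\alpha\beta)\\
&+\delta_{m,-n}\int_X\kappa^{p,q}_m\,\alpha\beta\cdot\Id,
\end{align*}
where
\[
\kappa^{0,0}_m=-m,\qquad
\kappa^{2,0}_m=\kappa^{0,2}_m=\frac{m^3-m}6\,e,\qquad
\kappa^{1,1}_m=\frac{m^3-m}{12}\,e,
\]
and $\kappa^{p,q}_m=0$ for all other $(p,q)$. In particular, $\W_X$ is a
Lie superalgebra.
\end{theorem}

The proof is given in Sect.~\ref{sect_proof}.

\begin{remark}
For $p+q\ge3$ this is the general formula of \cite[Theorem~5.5]{LQW2}.
For $p+q\le2$ it gives the four exceptional formulas listed there.
\end{remark}

\section{\bf Chern character operators} \label{sect_chern}

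In this section we deduce Theorems~4.2 and~4.6 of \cite{LQW2} from
Theorem~\ref{th_main}. We need three special cases of that theorem:
\begin{align}
[\jj^{k+1}_0(\alpha),\fa_n(\beta)]
&=(k+1)\,n\,\jj^k_n(\alpha\beta), \label{eq_sp1}\\
\tfrac12[\jj^2_0(1_X),\jj^k_n(\alpha)]
&=-n\Big(\jj^{k+1}_n(\alpha)
+\frac{(n^2-1)k}{12}\,\jj^{k-1}_n(e\alpha)\Big), \label{eq_sp2}\\
[\jj^1_{-1}(1_X),\fa_{-n}(\beta)]
&=n\,\fa_{-n-1}(\beta). \label{eq_sp3}
\end{align}

\begin{lemma} \label{lem_deriv}
If $K\alpha=0$, then $\jj^k_n(\alpha)'$ equals the right-hand side of
\eqref{eq_sp2}.
\end{lemma}

\begin{proof}
Put $\mathfrak r=\fd-\frac12\jj^2_0(1_X)$. By Theorem~\ref{th_lehn}~(i)
and \eqref{eq_sp1}, we have
$[\mathfrak r,\fa_i(\beta)]=-\frac{i(|i|-1)}2\fa_i(K\beta)$. By the
Leibniz rule and the projection formula,
$[\mathfrak r,\fa_\lambda(\tau_*\gamma)]$ is therefore a multiple of
$\fa_\lambda(\tau_*(K\gamma))$. This is zero for $\gamma=\alpha$ and for
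$\gamma=e\alpha$, so $\mathfrak r$ commutes with $\jj^k_n(\alpha)$.
\end{proof}

\begin{theorem}[Li--Qin--Wang] \label{th_chern}
Let $k\ge0$, $n\in\Z$ and $K\alpha=0$. With sums over nonempty $\lambda$,
the operator $\fa_n^{(k)}(\alpha)$ equals
\begin{equation} \label{eq_deriv}
(-n)^kk!\Bigg(\sum_{\substack{\ell(\lambda)=k+1\\|\lambda|=n}}
\frac1{\lambda^!}\fa_\lambda(\tau_*\alpha)
-\sum_{\substack{\ell(\lambda)=k-1\\|\lambda|=n}}
\frac{s(\lambda)-1}{24\lambda^!}\fa_\lambda(\tau_*(e\alpha))\Bigg),
\end{equation}
and the operator $\fG_k(\alpha)$ equals
\[
\frac{\jj^{k+1}_0(\alpha)}{(k+1)!}
=-\sum_{\substack{\ell(\lambda)=k+2\\|\lambda|=0}}
\frac1{\lambda^!}\fa_\lambda(\tau_*\alpha)
+\sum_{\substack{\ell(\lambda)=k\\|\lambda|=0}}
\frac{s(\lambda)-2}{24\lambda^!}\fa_\lambda(\tau_*(e\alpha)).
\]
\end{theorem}

\begin{proof}
Since $e^2=0$, Lemma~\ref{lem_deriv} and induction on $k$ give
\[
\fa_n^{(k)}(\alpha)=-(-n)^k\Big(\jj^k_n(\alpha)
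+\frac{(n^2-1)k(k-1)}{24}\,\jj^{k-2}_n(e\alpha)\Big).
\]
By Definition~\ref{def_J}, this is \eqref{eq_deriv}. In particular,
$\fa_{-1}^{(k)}(\alpha\beta)=-\jj^k_{-1}(\alpha\beta)$ for every $\beta$.

We finish with the uniqueness argument of \cite{Leh, LQW2}. Put
$\ff=\fG_k(\alpha)-\jj^{k+1}_0(\alpha)/(k+1)!$. Theorem~\ref{th_lehn}~(ii)
and \eqref{eq_sp1} show that $[\ff,\fa_{-1}(\beta)]=0$ for every $\beta$.
Also $[\fd,\ff]=0$, by Lemma~\ref{lem_deriv} and because cup products
supercommute. So $\ff$ commutes with $\fa_{-1}'(1_X)=-\jj^1_{-1}(1_X)$,
and by \eqref{eq_sp3} it supercommutes with every creation operator.
Finally $\ff\vac=0$, because a nonempty $\lambda$ with $|\lambda|=0$ has a
positive part. Hence $\ff=0$.
\end{proof}

\section{\bf Proof of Theorem~\ref{th_main}} \label{sect_proof}

\subsection{Outline of the proof}

Put
\[
\sigma(u)=u-\frac{e\,u^3}{24}.
\]
Since $e^2=0$, this is the result of substituting $h^2=e$ in the power
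series $\frac2h\sin\frac{hu}2$. The addition formula for the sine gives
$\sin x\sin(u+y)+\sin y\sin(u-x)=\sin(x+y)\sin u$, and therefore
\begin{equation} \label{eq_sine}
\sigma(x)\,\sigma(u+y)+\sigma(y)\,\sigma(u-x)=\sigma(x+y)\,\sigma(u).
\end{equation}
The element $\sigma(z)$ has the inverse $z^{-1}(1+ez^2/24)$. Thus for
$m\in\Z$,
\begin{equation} \label{eq_rho}
\frac{\sigma(mz)}{\sigma(z)}=m\,\rho_m(z),\qquad\text{where}\quad
\rho_m(z)=1-\frac{m^2-1}{24}\,ez^2.
\end{equation}

\begin{definition}
For a generalized partition $\lambda$, put
\begin{equation} \label{eq_c}
c_\lambda(z)=\frac1{\sigma(z)}\prod_j\frac{\sigma(\lambda_jz)}{\lambda_j}
=z^{\ell(\lambda)-1}\Big(1-\frac{s(\lambda)-1}{24}\,ez^2\Big).
\end{equation}
For $m\in\Z$ and $\alpha\in H^*(X)$, put
\[
\E_m(z;\alpha)=-\sum_{|\lambda|=m}\frac1{\lambda^!}\,
\fa_\lambda\big(\tau_*(c_\lambda(z)\,\alpha)\big),
\]
where the empty partition is now included if $m=0$.
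\end{definition}

Here and below, all operations are extended linearly over the formal
variables $z,w$. Identities are read in $\End(\fock)[[z,w]]$ with $z$,
$w$ and $z+w$ inverted. The only pole of $\E_m(z;\alpha)$ is in the
scalar term coming from $\lambda=\emptyset$.

We shall prove that
\begin{equation} \label{eq_key}
[\E_m(z;\alpha),\E_n(w;\beta)]
=\E_{m+n}\big(z+w;\,\sigma(mw-nz)\,\alpha\beta\big).
\end{equation}
Let $\D_{m,n}(\alpha,\beta)$ be the left-hand side minus the right-hand
side. It is a power series in $z$ and $w$. Indeed, scalars do not
contribute to the bracket, and the scalar term on the right occurs only
for $n=-m$, when it is a polynomial by \eqref{eq_rho}.

For $\ff\in\End(\fock)$, let $\langle\ff\rangle\in\Q$ be its {\em vacuum
expectation value}, that is, the component of $\ff\vac$ in
$H^*(X^{[0]})$. We shall apply the next lemma to the span of the
coefficients of all the series $\D_{m,n}(\alpha,\beta)$.

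\begin{lemma} \label{lem_vanish}
Let $S\subset\End(\fock)$ be a subspace spanned by operators of definite
parity. Suppose that
\begin{enumerate}
\item[{\rm (i)}] $[S,\fa_k(\gamma)]\subset S$ for all $k\in\Z$ and
$\gamma\in H^*(X)$;
\item[{\rm (ii)}] $\langle\ff\rangle=0$ for all $\ff\in S$.
\end{enumerate}
Then $S=0$.
\end{lemma}

\begin{proof}
For $k>0$ we have $\fa_k(\gamma)\ff\vac=\pm[\ff,\fa_k(\gamma)]\vac$, so
$S\vac$ is stable under the annihilation operators by (i). The subspace
generated from $S\vac$ by the creation operators is therefore a
Heisenberg submodule. By (ii), its elements have no component in
$H^*(X^{[0]})$, so it is zero by irreducibility. Hence the common kernel
of $S$ contains $\vac$. This kernel is a submodule by (i), so it is all
of $\fock$.
\end{proof}

Conditions (i) and (ii) are verified in subsections \ref{sub_comm} and
\ref{sub_vac}. In subsection \ref{sub_end} we read off
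Theorem~\ref{th_main} from \eqref{eq_key}. We take $\alpha,\beta,\gamma$
to be homogeneous.

\subsection{Commutators with the Heisenberg operators} \label{sub_comm}

\begin{lemma} \label{lem_one}
For all $m,k\in\Z$, we have
\[
[\E_m(z;\alpha),\fa_k(\gamma)]
=\E_{m+k}\big(z;\sigma(kz)\,\alpha\gamma\big).
\]
\end{lemma}

\begin{proof}
Both sides vanish if $k=0$, so let $k\ne0$. Let ${\rm pr}_j:X^\ell\to X$
be the $j$-th projection, and let $\pi_j:X^\ell\to X^{\ell-1}$ forget the
$j$-th factor. By the Leibniz rule and Theorem~\ref{th_heis}, the bracket
$[\fa_\lambda(\tau_*\alpha),\fa_k(\gamma)]$ has one term for each $j$ with
$\lambda_j=-k$. This term is $k$ times the product of the remaining
Heisenberg operators, evaluated on the class
\[
\pi_{j*}\big(\tau_{\ell*}\alpha\cdot{\rm pr}_j^*\gamma\big)
=\pi_{j*}\tau_{\ell*}(\alpha\gamma)=\tau_{(\ell-1)*}(\alpha\gamma).
\]
(The sign in the Leibniz rule is the sign of moving $\gamma$ to the $j$-th
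K\"unneth factor, so it is contained in the cup product on the left.)
Thus the bracket is zero if $-k$ is not a part of $\lambda$. Otherwise
let $\mu$ be $\lambda$ with one part $-k$ removed. Then
\[
\frac1{\lambda^!}[\fa_\lambda(\tau_*\alpha),\fa_k(\gamma)]
=\frac k{\mu^!}\,\fa_\mu(\tau_*(\alpha\gamma)),
\qquad k\,c_\lambda(z)=\sigma(kz)\,c_\mu(z).
\]
Every $\mu$ with $|\mu|=m+k$ arises from exactly one $\lambda$ with
$|\lambda|=m$, and the lemma follows.
\end{proof}

\begin{lemma} \label{lem_stable}
For all $m,n,k\in\Z$, we have
\begin{align*}
[\D_{m,n}(\alpha,\beta),\fa_k(\gamma)]
={}&(-1)^{|\beta||\gamma|}\,
\D_{m+k,n}\big(\sigma(kz)\alpha\gamma,\,\beta\big)\\
&+\D_{m,n+k}\big(\alpha,\,\sigma(kw)\beta\gamma\big).
\end{align*}
\end{lemma}

\begin{proof}
We show that each side of \eqref{eq_key} obeys this rule. For the
left-hand side, apply Lemma~\ref{lem_one} and the Jacobi identity
\[
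[[A,B],C]=(-1)^{|B||C|}[[A,C],B]+[A,[B,C]].
\]
For the right-hand side, put $u=mw-nz$ and note that
$(-1)^{|\beta||\gamma|}\alpha\gamma\beta=\alpha\beta\gamma$. By
Lemma~\ref{lem_one}, all three terms have the form
$\E_{m+n+k}(z+w;g\,\alpha\beta\gamma)$, and the required relation among
the three factors $g$ is
\[
\sigma(kz+kw)\,\sigma(u)
=\sigma(kz)\,\sigma(u+kw)+\sigma(kw)\,\sigma(u-kz).
\]
This is \eqref{eq_sine}.
\end{proof}

\subsection{Calculation of the vacuum expectation value} \label{sub_vac}

\begin{lemma} \label{lem_vac}
For all $m,n\in\Z$, we have $\langle\D_{m,n}(\alpha,\beta)\rangle=0$.
\end{lemma}

\begin{proof}
The coefficients of $\D_{m,n}(\alpha,\beta)$ lower the number of points
by $m+n$, so we may assume $n=-m$. Both sides of \eqref{eq_key} are
multiplied by $-(-1)^{|\alpha||\beta|}$ when $(m,z,\alpha)$ and
$(n,w,\beta)$ are exchanged, so we may also assume $m\ge0$. Only the empty
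partition contributes to $\E_0(z;\alpha)\vac$, and hence
\begin{equation} \label{eq_E0}
\E_0(z;\alpha)\vac=-\int_X\frac{\alpha}{\sigma(z)}\cdot\vac.
\end{equation}
For $m=0$, it follows that both sides of \eqref{eq_key} kill $\vac$. Let
$m>0$. Then $\E_m(z;\alpha)\vac=0$, so by \eqref{eq_rho} and
\eqref{eq_E0} we have to show that
\begin{equation} \label{eq_two}
\langle\E_m(z;\alpha)\,\E_{-m}(w;\beta)\rangle
=\int_X\Big(-m+\frac{m^3-m}{24}\,e(z+w)^2\Big)\alpha\beta.
\end{equation}

Only those $\lambda$ whose parts are all negative contribute to
$\E_{-m}(w;\beta)\vac$. Fix such a $\lambda$, of length $\ell$. For $k<0$
and any $\ff$, we have
$\langle\ff\,\fa_k(\gamma)\rangle=\langle[\ff,\fa_k(\gamma)]\rangle$.
So $\ell$ applications of Lemma~\ref{lem_one}, followed by \eqref{eq_E0},
give
\[
\langle\E_m(z;\alpha)\,\fa_\lambda(\tau_*\gamma)\rangle
=-\int_X\frac{\prod_j\sigma(\lambda_jz)}{\sigma(z)}\,
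\alpha\cdot\tau_\ell^*\tau_{\ell*}\gamma,
\]
because $\tau_\ell^*$ multiplies the K\"unneth factors in order. The
normal bundle of the diagonal in $X^\ell$ is $T_X^{\oplus(\ell-1)}$, so
$\tau_\ell^*\tau_{\ell*}\gamma=e^{\ell-1}\gamma$. Thus the left-hand side
of \eqref{eq_two} is the integral of $\alpha\beta$ against
\[
\sum_\lambda\frac{e^{\ell(\lambda)-1}}{\lambda^!}\,
\frac{\prod_j\sigma(\lambda_jz)}{\sigma(z)}\,c_\lambda(w),
\]
summed over the $\lambda$ with negative parts and $|\lambda|=-m$. The
terms with $\ell(\lambda)\ge3$ vanish since $e^2=0$. The terms with
$\ell(\lambda)=1$ and $\ell(\lambda)=2$ contribute, respectively,
\begin{align*}
-m\,\rho_m(z)\rho_m(w)&=-m+\frac{m^3-m}{24}\,e(z^2+w^2),\\
\frac12\sum_{i=1}^{m-1}i(m-i)\,ezw&=\frac{m^3-m}{24}\,e\cdot2zw.
\end{align*}
Adding them gives \eqref{eq_two}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th_main}}
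\label{sub_end}

By Lemmas~\ref{lem_stable} and~\ref{lem_vac}, the span of the
coefficients of all the $\D_{m,n}(\alpha,\beta)$ satisfies the hypotheses
of Lemma~\ref{lem_vanish}. It is therefore zero, which proves
\eqref{eq_key}.

It remains to compare coefficients. Put
$\jj_m(z;\alpha)=\sum_{p\ge0}\jj^p_m(\alpha)z^p/p!$. By \eqref{eq_rho}
and \eqref{eq_c},
\[
c_\lambda(z)\rho_m(z)
=z^{\ell(\lambda)-1}\Big(1-\frac{s(\lambda)+m^2-2}{24}\,ez^2\Big).
\]
So Definition~\ref{def_J} says that $\jj_m(z;\alpha)$ is
$\E_m(z;\rho_m(z)\alpha)$ with the scalar term $\lambda=\emptyset$ left
out. Replacing $\alpha$ and $\beta$ in \eqref{eq_key} by
$\rho_m(z)\alpha$ and $\rho_n(w)\beta$, we obtain
\begin{equation} \label{eq_gen}
[\jj_m(z;\alpha),\jj_n(w;\beta)]
=\jj_{m+n}(z+w;\Phi\,\alpha\beta)
+\delta_{m,-n}\int_X\kappa\,\alpha\beta\cdot\Id,
\end{equation}
where
\[
\Phi=\sigma(mw-nz)\,\frac{\rho_m(z)\rho_n(w)}{\rho_{m+n}(z+w)},
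\qquad
\kappa=-m\,\rho_m(z)\rho_m(w)\rho_m(z+w).
\]
Since $e^2=0$, we have
\[
\kappa=-m+\frac{m^3-m}{12}\,e(z^2+zw+w^2)
=\sum_{p,q\ge0}\kappa^{p,q}_m\frac{z^pw^q}{p!\,q!}.
\]
Likewise $\Phi=(mw-nz)(1-eQ/24)$, with
\begin{align*}
Q&=(mw-nz)^2+(m^2-1)z^2+(n^2-1)w^2\\
&\qquad-\big((m+n)^2-1\big)(z+w)^2\\
&=-2\big(mn\,z^2+(m^2+3mn+n^2-1)\,zw+mn\,w^2\big).
\end{align*}
Multiplying out, we get
\begin{align*}
\Phi=mw-nz-\frac e{12}\Big(&mn^2\,z^3+n(n^2+3mn-1)\,z^2w\\
&-m(m^2+3mn-1)\,zw^2-m^2n\,w^3\Big).
\end{align*}
By the binomial theorem, the coefficient of $z^pw^q/(p!\,q!)$ in
$z^iw^j\,\jj_{m+n}(z+w;\gamma)$ is
$(p)_i\,(q)_j\,\jj^{p+q-i-j}_{m+n}(\gamma)$. Take this coefficient in
\eqref{eq_gen}. The linear part of $\Phi$ contributes
$(qm-pn)\,\jj^{p+q-1}_{m+n}(\alpha\beta)$. By \eqref{eq_Omega}, the cubic
part contributes
$-\frac1{12}\Omega^{p,q}_{m,n}\,\jj^{p+q-3}_{m+n}(e\alpha\beta)$. Finally,
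$\kappa$ contributes the central term. This proves Theorem~\ref{th_main}
for all $p,q\ge0$. \qed

\end{document}
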